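# NON-ABELIAN COLOR CRYSTALS IN THE QUARK-GLUON PLASMA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the hard thermal loop equations have undamped non-abelian solutions with the spatial structure of a three-dimensional crystal. These exist for every $SU(N)$ and are not embeddings of solutions for a smaller group. At small amplitude they approach, in the energy norm, a prescribed superposition of plasma waves rotating in color space.

---

In a hot quark-gluon plasma, color fields of wavelength $\sim1/gT$ are driven by the current which they induce among the hard particles. To leading order in the coupling $g$, they obey the hard thermal loop equations [1]. The known non-abelian waves of these equations depend on one coordinate. In this letter we construct undamped solutions which depend on three. We use the local form of the equations [3,4],

$$[D^\nu,F_{\nu\mu}]=\langle v_\mu W\rangle,\qquad [v\cdot D,W]={\bf v}\cdot{\bf E}.\tag{1}$$

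Here $A_\mu(x)$ and $W(x,{\bf v})$ are traceless hermitian $N\times N$ matrices, $D_\mu=\partial_\mu+iA_\mu$, $F_{\mu\nu}=-i[D_\mu,D_\nu]$ and $E^i=F_{0i}$. We write $v^\mu=(1,{\bf v})$, and the angular brackets denote the average over unit vectors ${\bf v}$. The coupling is absorbed in $A$ and $W$. The Debye mass is the unit of mass, so that the plasma frequency is $\omega_p=1/\sqrt3$, and an amplitude $\epsilon$ corresponds to a physical potential of order $\epsilon T$. Up to a factor $1/g^2$, the energy density is [3]

$$T^{00}={\rm tr}\left({\bf E}^2+{\bf B}^2+\langle W^2\rangle\right).\tag{2}$$

Blaizot and Iancu found spatially uniform $SU(2)$ oscillations [2,3], and then plane waves $A_\mu(p\cdot x)$ with time-like $p$ [4]. For such fields $W$ is local and linear in $A$, and eqs. (1) become ordinary differential equations. The same Ansatz was later applied to anisotropic plasmas [5]. The search for further solutions was proposed in Ref. [6]. The only other regular permanent excitations known to us are abelian waves, static magnetic fields with $W=0$, and sums of solutions lying in commuting subalgebras.

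The obstacle is Landau damping. Two waves with the same frequency and wave vectors ${\bf K}_1\ne{\bf K}_2$ couple to the harmonics ${\bf K}_1+n({\bf K}_1-{\bf K}_2)$, which are space-like for large $n$. An expansion of $W$ in the amplitude then meets poles $1/v\cdot p$, which are not square integrable. In an ordinary plasma, undamped waves are obtained by rearranging the resonant particles [7]. We follow this idea. In eqs. (1), however, the particles move on straight lines and cannot be trapped. We use the precession of their color instead.

For time-independent fields, put $w=W+A_0$. Since $F_{0\mu}=-[D_\mu,A_0]$, eqs. (1) become

$$[h,w]=0,\qquad h\equiv-i{\bf v}\cdot\nabla+v\cdot A,\tag{3}$$

$${\cal E}_\mu(A,w)\equiv[D^\nu,F_{\nu\mu}]+\delta^0_\mu A_0-\langle v_\mu w\rangle=0.\tag{4}$$

The choice $w=0$ gives Debye screening, and admits no nontrivial solution of finite energy [8]. Nonzero solutions of (3) were noticed in Ref. [8], but not pursued. We shall work near $A_\mu=\delta^0_\mu\Omega$, $w=\Omega$, where

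$$\Omega={\rm diag}(\Omega_1,\dots,\Omega_N),\qquad{\rm tr}\,\Omega=0,\qquad\omega_j\equiv\Omega_j-\Omega_{j+1}>\omega_p .$$

This is the equilibrium state seen in a rotating color frame. Indeed, $A_\mu=\delta_\mu^0\Omega+b_\mu({\bf x})$ is gauge equivalent to $e^{i\Omega t}b_\mu e^{-i\Omega t}$.

We take all functions to be periodic, with wave vectors in a three-dimensional lattice $\Gamma$. A *mode* is a triple $p=(j,l,{\bf K})$. We denote by $\hat X(p)$ the coefficient of $e^{i{\bf K}\cdot{\bf x}}$ in the entry $X_{jl}$, and by $\hat X({\bf K})$ the corresponding matrix. The mode carries the four-vector $p_\mu=(\Omega_j-\Omega_l,{\bf K})$, so that $v\cdot p=p_0+{\bf v}\cdot{\bf K}$. Its opposite is $-p=(l,j,-{\bf K})$. It is *charged* if $j\ne l$, *neutral* if $j=l$, and *trivial* if it is neutral with ${\bf K}=0$. We put $K=|{\bf K}|$ and $[K]=\max(1,K)$.

We call a function *real* if all the $\hat X(p)$ are real. This property is preserved by products, and by the operations in (3) and (4). The potentials, distributions $w$ and changes of color frame constructed below are all real.

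When linearized with a principal value, eq. (4) gives the operator

$$({\cal L}b)_\mu=-p^2b_\mu+p_\mu\,p\cdot b+\delta^0_\mu b_0-p_0\,{\rm P}\Big\langle\frac{v_\mu\,v\cdot b}{v\cdot p}\Big\rangle ,\tag{5}$$

whose last term is absent for neutral modes. We fix the gauge by restricting $\hat b(p)$ to a subspace ${\cal C}_p$. For ${\bf K}\ne0$ we require ${\bf K}\cdot\hat{\bf b}=0$. For charged modes with ${\bf K}=0$ we require $\hat b_0=0$, and for trivial modes $\hat b=0$. Let $\Pi$ be the Euclidean orthogonal projection onto these subspaces. On ${\cal C}_p$, the operator $\Pi{\cal L}$ multiplies the time component by $\Delta_L$ and the space components by $\Delta_T$, where

$$\Delta_L=K^2+1-Q,\qquad\Delta_T=K^2-p_0^2+\frac{z^2+(1-z^2)Q}{2},\qquad Q=\frac z2\ln\Big|\frac{z+1}{z-1}\Big|,\tag{6}$$

and $z=p_0/K$. For charged modes with $K=0$, one has $\Delta_T=\omega_p^2-p_0^2\ne0$. The time-like zeros of (6) are the usual branches $\omega_L(K)$ and $\omega_T(K)$. Let ${\cal N}_p\subset{\cal C}_p$ be the kernel of $\Pi{\cal L}$. We make two assumptions, which will be shown to hold generically.

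(H1) No charged mode is light-like, and ${\cal N}_p\ne0$ only for time-like modes with $|j-l|=1$.

(H2) The frequencies $\nu=\Omega_j-\Omega_l$ and $\nu'=\Omega_{j'}-\Omega_{l'}$ of distinct pairs $j<l$, $j'<l'$ satisfy $|n\nu-n'\nu'|\ge c(|n|+|n'|)^{-q}$, for some $c,q>0$ and all integers $(n,n')\ne(0,0)$.

The second assumption is empty for $SU(2)$. Let $S$ be the finite set of modes with $l=j+1$ and ${\cal N}_p\ne0$. A *pattern* is a real hermitian field $a_\mu({\bf x})$ with $\hat a(p)\in{\cal N}_p$ for all $p$. It is a superposition of linear plasma waves with arbitrary real amplitudes. Its linear response is $\hat W^{(1)}=-\hat a_0+p_0\,v\cdot\hat a/v\cdot p$.

**Theorem.** *Assume (H1) and (H2). Let $a$ be any pattern and $m\ge2$ any integer. For every sufficiently small $\epsilon>0$, eqs. (1) have an exact time-independent solution, with wave vectors in $\Gamma$, such that*

$$\|A_\mu-\delta^0_\mu\Omega-\epsilon a_\mu\|_{C^m}=o(\epsilon),\qquad\|W-\epsilon W^{(1)}\|_{L^2}=o(\epsilon).\tag{7}$$

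*The $L^2$ norm is taken over one cell and over all directions. The function $W$ is measurable in ${\bf v}$, and its ${\bf x}$-derivatives up to order $m$ are continuous in ${\bf x}$ and bounded uniformly in ${\bf v}$.*

In particular, the difference between the exact and the linear solution carries a vanishing fraction of the energy (2).

For the proof, assume first that $\hat a(p)\ne0$ for every $p\in S$. Fix $\delta\in(0,1)$ and set

$$s=m+12,\qquad\rho=\epsilon^{5/2},\qquad\gamma=\epsilon^{7/3},\qquad\beta=\epsilon^{13/6},\qquad\ell=\ln(1/\epsilon).\tag{8}$$

Thus $\rho/\gamma=\gamma/\beta=\beta/\epsilon^2=\epsilon^{1/6}$. Positive constants $C,c$ may depend on $\Gamma,\Omega,a,s,\delta$, while $C_*$ depends only on $\Gamma,\Omega$. All estimates are uniform in the mode and in the remainder $r$ introduced below.

Let $|\cdot|$ be the Hilbert-Schmidt norm. For a matrix depending on ${\bf v}$ in a subset of the sphere, let $|\cdot|_*$ be its supremum norm plus $\gamma$ times its Lipschitz constant. Both norms are submultiplicative. For $M\ge1$, define

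$$\|X\|_{s,M}=\sup_{\bf K}\,\max(M,K)^s\,|\hat X({\bf K})|_*,\qquad\|X\|_s=\|X\|_{s,1}.\tag{9}$$

In each term of a convolution, one factor carries at least half of the total wave number. Hence, for any exponent $s>3$,

$$\sum_{\bf K}|\hat X|_*\le CM^{3-s}\|X\|_{s,M},\qquad\|XY\|_{s,M}\le2^s\Big(\|X\|_{s,M}\sum_{\bf K}|\hat Y|_*+\|Y\|_{s,M}\sum_{\bf K}|\hat X|_*\Big).\tag{10}$$

In particular, $CM^{3-s}\|\cdot\|_{s,M}$ is an algebra norm.

Let $\Pi_1$ project onto the orthogonal complement of ${\cal N}_p$ in ${\cal C}_p$. By (6), $\Pi_1{\cal L}$ has an inverse on the range of $\Pi_1$, bounded by $C[K]^{-2}$. Let ${\cal K}$ be the set of real, traceless, hermitian fields $r=\Pi_1r$ with $\|r\|_s\le\rho$. We look for

$$A_\mu=\delta_\mu^0\Omega+\epsilon a_\mu+\epsilon^2a'_\mu+r_\mu,\qquad r\in{\cal K}.\tag{11}$$

The construction has six steps.

**(a)** We begin with the first two orders in $\epsilon$. Let $S_2$ be the finite set of modes which can occur in a product of two functions supported on $\pm S$. A charged mode of $S_2$ has $|j-l|=2$. Its four-vector is the sum of two time-like vectors in the same cone, and is therefore time-like.

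For $a'$ supported on $S_2$, define

$$\hat\sigma_1(p)=-\frac{v\cdot\hat a(p)}{v\cdot p},\qquad Z=v\cdot a'+\frac12[v\cdot a,\sigma_1],\qquad\hat\sigma_2(p)=-\frac{\hat Z(p)}{v\cdot p}.\tag{12}$$

The first and last formulae apply to charged modes, and $\sigma_1,\sigma_2$ have no neutral part. They are antihermitian trigonometric polynomials, smooth in ${\bf v}$. Put $V=\exp(\epsilon\sigma_1+\epsilon^2\sigma_2)$. Then

$$V\Omega V^{-1}=\Omega+\epsilon w_1+\epsilon^2\Big([\sigma_2,\Omega]+\frac12[\sigma_1,w_1]\Big)+O(\epsilon^3),\qquad w_1=[\sigma_1,\Omega]=W^{(1)}+a_0 .$$

For $r=0$ it follows that

$${\cal E}(A,V\Omega V^{-1})=\epsilon{\cal L}a+\epsilon^2({\cal L}a'+J)+O(\epsilon^3),\tag{13}$$

where $J$ is quadratic in $a$ and supported on $S_2$. By (H1), we can fix $a'=\Pi a'$ by requiring $\Pi({\cal L}a'+J)=0$.

Commutation with $-i{\bf v}\cdot\nabla+\Omega$ multiplies each mode by $v\cdot p$. For every $r\in{\cal K}$ we therefore have

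$$V^{-1}hV=-i{\bf v}\cdot\nabla+\Omega+\epsilon^2Z_{\rm n}+v\cdot r+O(\epsilon^3),\tag{14}$$

where $Z_{\rm n}$ is the neutral part of $Z$. These remainders are bounded in $\|\cdot\|_s$. We denote by $\bar Z({\bf v})$ the trivial part of $Z$, and put $\Lambda_0=\Omega+\epsilon^2\bar Z$.

**(b)** Next we estimate the sets of resonant directions. To a real diagonal matrix $\Lambda({\bf v})$, defined on a closed subset of the sphere, associate the denominators

$$d(p,{\bf v})={\bf v}\cdot{\bf K}+\Lambda_{jj}-\Lambda_{ll}.$$

Suppose that $\Lambda-\Omega$ and its Lipschitz constant are $o(1)$. Then, on that subset and for every nontrivial mode,

$${\rm meas}\{|d|\le t\}\le\frac{Ct}{[K]}\quad(t>0),\qquad\Big\langle\frac{1_{|d|\ge t}}{|d|}\Big\rangle\le C\ln\frac1t\quad(0<t\le\tfrac12).\tag{15}$$

There are finitely many time-like modes, and for them $|d|\ge c$. For a space-like mode, use the coordinate $u={\bf v}\cdot{\bf K}/K$ and the azimuth $\varphi$, and put $u_0=-p_0/K$. Since $\Gamma$ is discrete, $|u_0|\le1-2c_0$ for a fixed $c_0>0$. Outside the zone $|u-u_0|\le c_0$ we have $|d|\ge cK$. Inside it, at fixed $\varphi$, we have $|d(u)-d(u')|\ge K|u-u'|/2$. This proves the first bound. The second follows by summing over dyadic ranges of $|d|$.

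Let $d_0$ be the denominators of $\Lambda_0$. Let $p$ be charged and let $p'\ne\pm p$ be nontrivial, with $K,K'\le\ell$. We claim that

$$\Big\langle1_{|d_0(p)|\ge\beta}\,\frac{v_\mu v_\nu}{d_0(p)}\Big\rangle={\rm P}\Big\langle\frac{v_\mu v_\nu}{v\cdot p}\Big\rangle+O(\epsilon^2),\tag{16}$$

$$\Big\langle\frac{1_{|d_0(p)|\ge\beta}\;1_{|v\cdot p'|\le\epsilon}}{|d_0(p)|}\Big\rangle\le C\ell^C\epsilon^{1/2}.\tag{17}$$

The band $|v\cdot p'|\le\epsilon$ has measure $O(\epsilon)$, and is empty if $p'$ is time-like. Both claims are immediate where $|d_0|\ge c$. We may thus take $p,p'$ space-like and insert a smooth cutoff supported in the zone of $p$. There we replace $u$ by $y=d_0/K$, which differs from $u-u_0$ by $O(\epsilon^2)$ in $C^2$.

The integral (16) becomes $\int_{|y|\ge\beta/K}\chi_\epsilon(y,\varphi)\,dy\,d\varphi/y$, with $\chi_\epsilon-\chi_0=O(\epsilon^2)$ in $C^1$. The omitted interval is symmetric, so it contributes $O(\beta)$ to the principal value. This proves (16). The same formula shows that the principal values are bounded uniformly in $p$.

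For (17), suppose first that ${\bf K}\times{\bf K}'\ne0$. Such cross products lie in a lattice, so $|{\bf K}\times{\bf K}'|\ge c$. At fixed $y$ we then have

$$v\cdot p'=\alpha_1(y)+\alpha_2(y)\cos(\varphi-\varphi_0)+O(\ell\epsilon^2),\qquad|\alpha_2|\ge c/\ell .$$

The band restricts $\varphi$ to a set of measure at most $C(\ell\epsilon)^{1/2}$, and the integral of $dy/|y|$ is at most $C\ell$.

In the parallel case, write ${\bf K}=n{\bf K}_0$ and ${\bf K}'=n'{\bf K}_0$, with nonzero integers of size $O(\ell)$. Then

$$|n'\,v\cdot p-n\,v\cdot p'|=|n'p_0-np_0'|\ge c\ell^{-q}.$$

This is clear if $p'$ is neutral. It follows from $p'\ne\pm p$ if the two modes have the same pair of indices, and from (H2) otherwise. Hence $|d_0(p)|\ge c\ell^{-q-1}$ on the band, which completes the proof of (17).

**(c)** We now solve the kinetic equation (3) for a given $r\in{\cal K}$. Let $G_0$ be the set of directions such that

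- $|{\bf v}\cdot{\bf K}|\ge\delta\epsilon^2$ for the nontrivial neutral modes of $S_2$;
- $|d_0(p)|\ge\beta$ for all charged modes with $K\le\ell$.

On $G_0$, define a diagonal antihermitian function $\Theta$ by $\hat\Theta(p)=-\epsilon^2\hat Z(p)/{\bf v}\cdot{\bf K}$ on the nontrivial neutral modes. Since $\gamma\le\epsilon^2$, we have $\|\Theta\|_s\le C$. Diagonal matrices commute, so (14) gives

$$e^{-\Theta}V^{-1}hVe^{\Theta}=H_0+P_0,\qquad P_0=e^{-\Theta}\big(v\cdot r+O(\epsilon^3)\big)e^{\Theta},\qquad\|P_0\|_s\le C\rho.\tag{18}$$

Here and below, $H_n=-i{\bf v}\cdot\nabla+\Lambda_n$.

We remove $P_0$ by a Kolmogorov-Arnold-Moser iteration, of the kind used for linear equations with quasi-periodic coefficients [9]. We give it in full because we need the additional estimate (21), in which the angular average compensates the loss of derivatives.

Put $M_n=2^n$. Suppose that $\Lambda_n$ and $P_n$ are defined on $G_n$, and let $d_n$ be the denominators of $\Lambda_n$. Let $P_n'$ be the part of $P_n$ on the nontrivial modes with $K\le M_{n+1}$. Let $G_{n+1}\subset G_n$ be the set where $|d_n|\ge\gamma M_n^{-3}$ for all these modes. On $G_{n+1}$, define the traceless antihermitian function $Y_n$ by $\hat Y_n=-\hat P_n'/d_n$. Then $[H_n,Y_n]=-P_n'$, and

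$$e^{-Y_n}(H_n+P_n)e^{Y_n}=H_n+(P_n-P_n')+\int_0^1dt\;e^{-tY_n}\big[P_n-(1-t)P_n',\,Y_n\big]e^{tY_n}.\tag{19}$$

We add the trivial part of $P_n$ to $\Lambda_n$ to obtain $\Lambda_{n+1}$, and write (19) as $H_{n+1}+P_{n+1}$.

Let $e_n=\|P_n\|_{s,M_n}$. The Lipschitz constant of $d_n$ is $O(M_n)$, so that $|1/d_n|_*\le CM_n^7/\gamma$ and

$$\|Y_n\|_{s,M_n}\le CM_n^7e_n/\gamma .$$

The modes of $P_n$ with $K>M_{n+1}$ contribute at most $e_n$ to $e_{n+1}$. Applying (10) to the integral in (19), we find

$$e_{n+1}\le e_n\left(1+CM_n^{10-s}e_n/\gamma\right).$$

Since $\rho/\gamma\to0$, induction gives $e_n\le C\rho$ and $|\Lambda_{n+1}-\Lambda_n|_*\le C\rho M_n^{-s}$. In particular, the Lipschitz constant of $\Lambda_n$ stays $O(\rho/\gamma)$, and (15) applies at every step. The measure removed at step $n$ is at most $C\gamma M_n^{-3}\sum_{K\le2M_n}[K]^{-1}\le C\gamma/M_n$.

Let $G=\bigcap_nG_n$ and $U_n=e^{Y_0}\cdots e^{Y_{n-1}}$. Since $\|Y_n\|_{s-8}\le C\rho/(\gamma M_n)$, the $U_n$ converge on $G$ to a unitary function $U$. It satisfies $U^{-1}(H_0+P_0)U=-i{\bf v}\cdot\nabla+\Lambda_\infty$. Moreover,

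$$\|U-1\|_{s-8}\le C\rho/\gamma,\qquad{\rm meas}(G_0\setminus G)\le C\gamma,\qquad{\rm meas}(G^c)\le C_*\delta\epsilon^2.\tag{20}$$

The last bound uses (15) and $\ell^2\beta+\gamma=o(\epsilon^2)$.

For a bounded, real, traceless diagonal matrix $f({\bf v})$, put $X[f]=UfU^{-1}-f$. We claim that

$$\big\langle1_G\,|\widehat{X[f]}({\bf K})|\big\rangle\le C\rho\,[K]^{-s}\ln([K]/\epsilon)\,\sup|f|.\tag{21}$$

With ${\rm Ad}(U)X=UXU^{-1}$, we have

$$X[f]=\sum_n{\cal A}_n[Y_n,f],\qquad{\cal A}_n=\int_0^1dt\;{\rm Ad}(U_ne^{tY_n}).$$

The Fourier sums of the $U_n$ are uniformly bounded. By (10), $\|U_{n+1}\|_s\le(1+CM_n^{10-s})\|U_n\|_s+CM_n^7$. Consequently,

$$\sum_{\bf K}|\hat{\cal A}_n|_*\le C,\qquad\|{\cal A}_n\|_s\le CM_n^7 .$$

On the other hand, $Y_n$ is supported on $K'\le2M_n$, and (15) gives

$$\langle1_G|\hat Y_n({\bf K}')|\rangle\le C\rho M_n^{-s}\ln(M_n/\epsilon).$$

Take $\sup|f|=1$. If $M_n\ge[K]/4$, the first bound on ${\cal A}_n$ shows that the $n$th term contributes at most $C\rho M_n^{-s}\ln(M_n/\epsilon)$ to (21). If $M_n<[K]/4$, then $|{\bf K}-{\bf K}'|\ge K/2$, and the second bound gives $C\rho[K]^{-s}M_n^{10-s}\ln(M_n/\epsilon)$. Summation over $n$ proves (21).

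Since $f$ commutes with $-i{\bf v}\cdot\nabla+\Lambda_\infty$ and with $\Theta$, the function

$$w[f]=1_G\,{\rm Ad}(Ve^\Theta U)f=1_G\,VfV^{-1}+R[f],\qquad R[f]=1_G\,{\rm Ad}(Ve^\Theta)X[f],\tag{22}$$

solves (3) for *every* direction. Outside $G$ it reduces to the screening solution $w=0$.

**(d)** We turn to the current carried by (22). Define

$$|||X|||=\sup_{\bf K}\,[K]^{s-2}\langle1_G|\hat X({\bf K})|\rangle .$$

Multiplication by a function whose Fourier coefficients are bounded by $\alpha[K]^{-s}$, uniformly in ${\bf v}$, multiplies this seminorm by at most $C\alpha$. Hence (21) gives $|||R[f]|||\le C\rho\ell\sup|f|$. For $f=\Omega$ we need the sharper statement

$$\big\langle v_\mu\widehat{R[\Omega]}(p)\big\rangle=p_0\,{\rm P}\Big\langle\frac{v_\mu\,v\cdot\hat r(p)}{v\cdot p}\Big\rangle+o(\rho)\,[K]^{2-s},\tag{23}$$

where the first term on the right is absent for neutral modes.

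Write $X=X[\Omega]$. Let $X^{\rm lin}$ have the coefficients $p_0\,v\cdot\hat r(p)/d_0(p)$ on the charged modes with $K\le\ell$, and no others. Let $G'\subset G$ be the set where $|{\bf v}\cdot{\bf K}'|\le\epsilon$ for some nontrivial neutral mode of $S_2$. On $G\setminus G'$ the coefficients of $\Theta$ are $O(\epsilon)$. We compare $X$ with $X^{\rm lin}$ in three cases.

By (21), the modes with $K>\ell$ contribute at most $C\rho/\ell$ to $|||X|||$.

For charged modes with $K\le\ell$, we use $[H_0+P_0,\Omega+X]=0$. Together with (18) and (20), this gives

$$d_0\hat X(p)=p_0\hat P_0(p)-\widehat{[P_0,X]}(p)=p_0\,v\cdot\hat r(p)+O\big(\epsilon^3+\rho^2/\gamma+\rho\,1_{G'}\big).\tag{24}$$

By (15) and (17), the error divided by $|d_0|$ has average $O(\rho\,\epsilon^{1/6}\ell^C)$.

For neutral modes, note that $XU=[U,\Omega]$ has no diagonal entries. The neutral part of $X$ is thus that of $X(1-U)$. By (20) and (21), its coefficients have average modulus $O(\rho^2\ell/\gamma)$.

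Powers of $\ell$ are negligible against powers of $\epsilon$, so $|||X-X^{\rm lin}|||=o(\rho)$. Also $|||X^{\rm lin}|||\le C\rho\ell$ by (15), and $|||1_{G'}X^{\rm lin}|||=o(\rho)$ by (17). Now ${\rm Ad}(Ve^\Theta)-1$ is $O(1)$ on $G'$ and $O(\epsilon)$ on $G\setminus G'$. It follows that $|||R[\Omega]-X^{\rm lin}|||=o(\rho)$.

It remains to average $v_\mu X^{\rm lin}$ over $G$. The set $\{|d_0(p)|\ge\beta\}\setminus G$ is covered by $G_0\setminus G$ and by $O(\ell^3)$ bands of the type in (17). Removing it changes (16) by $O(\gamma/\beta+\ell^C\epsilon^{1/2})$. This proves (23) for $K\le\ell$. For $K>\ell$, the principal value term is $O(\rho[K]^{-s})$ and can be absorbed in the error.

The terms of (4) which do not contain $w$ are local. Their dependence on $r$ is given by the first three terms of (5), up to $O(\epsilon\rho)$ in $\|\cdot\|_{s-2}$. Combining (13), (20), (22) and (23), we obtain, in this norm,

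$${\cal E}_\mu(A,w[\Omega])=\big(\epsilon{\cal L}a+\epsilon^2({\cal L}a'+J)+{\cal L}r\big)_\mu+\langle1_{G^c}v_\mu\rangle\,\Omega+o(\rho).\tag{25}$$

Thus $\Pi{\cal E}=\Pi_1{\cal L}r+o(\rho)$, and the trivial part of ${\cal E}$ is $O(\epsilon^2)$.

**(e)** Let $\Pi_0$ project onto the trivial modes and the spaces ${\cal N}_p$. The equation $\Pi_0{\cal E}=0$ consists of finitely many real conditions. We satisfy them by taking $f=\Omega+\eta({\bf v})$. This changes ${\cal E}_\mu$ by

$$-\langle v_\mu w[\eta]\rangle=-\langle v_\mu\eta\rangle-\epsilon\langle v_\mu[\sigma_1,\eta]\rangle+O(\epsilon^2\sup|\eta|).\tag{26}$$

The differences $\eta_{jj}-\eta_{j+1,j+1}$ are $N-1$ independent functions. Divide the conditions on ${\cal N}_p$ by $\epsilon$. To leading order, the conditions then prescribe the scalar products of the $j$th difference with the functions

$$v_0,\ v_1,\ v_2,\ v_3,\qquad\frac{\big(\sum_\mu e_\mu v_\mu\big)\;v\cdot\hat a(p)}{v\cdot p}.\tag{27}$$

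Here $p$ runs over the modes $(j,j+1,{\bf K})$ of $S$, and $e$ over a basis of ${\cal N}_p$.

These functions are linearly independent. Indeed, a linear relation on the sphere extends to the complex quadric ${\bf v}^2=1$. Since ${\bf K}\ne0$ and $p$ is not light-like, the plane $v\cdot p=0$ cuts the quadric in a nondegenerate conic. The other denominators vanish at only finitely many points of this conic. Multiplying the relation by $v\cdot p$, we find that $(\sum e_\mu v_\mu)\,v\cdot\hat a(p)$ vanishes on it, where $e\in{\cal N}_p$ collects the coefficients belonging to $p$. One of the two linear factors must then be a multiple of $v\cdot p$. Both have space parts orthogonal to ${\bf K}$, so this multiple is zero. As $\hat a(p)\ne0$, we get $e=0$. The remaining four functions are clearly independent.

Choose each difference in the span of its functions (27). The rescaled conditions form a square linear system, whose matrix is an invertible Gram matrix plus $O(\epsilon)$. By (25), its right hand side is $O(\epsilon^2)+o(\rho/\epsilon)=o(\rho/\epsilon)$. It therefore has a solution with $\sup|\eta|=o(\rho/\epsilon)$. The first term of (26) is trivial, so this $\eta$ changes $\Pi_1{\cal E}$ only by $o(\rho)$.

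We have shown that for small $\epsilon$, and for every $r\in{\cal K}$, there is a real, traceless, hermitian $w$ with

$$\begin{gathered}[h,w]=0,\qquad\Pi_0{\cal E}(A,w)=0,\qquad r-(\Pi_1{\cal L})^{-1}\Pi_1{\cal E}(A,w)\in{\cal K},\\|\hat w({\bf K},{\bf v})|\le C[K]^{8-s},\qquad\|w-\Omega-\epsilon w_1\|_{L^2}^2\le C_*\delta\epsilon^2 .\end{gathered}\tag{28}$$

Only the last bound needs comment. The directions outside $G$ contribute at most $C_*\delta\epsilon^2$, by (20). On $G$ the difference is $R[\Omega]+O(\epsilon^{3/2})$, and (20) and (21) give $\|R[\Omega]\|^2_{L^2}\le C(\rho/\gamma)\rho\ell=o(\epsilon^2)$.

**(f)** Finally we make the field self-consistent. The set $G$ need not depend continuously on $r$, so we use Kakutani's theorem in its Banach space form [10]. It states that a set-valued map of a nonempty compact convex set into itself, with closed graph and nonempty convex values, has a fixed point.

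The set ${\cal K}$ is convex, and compact in $\|\cdot\|_{s-1}$. Fix the constants in (28). To $r$ associate the set of all the fields $r-(\Pi_1{\cal L})^{-1}\Pi_1{\cal E}(A,w)$, where $w$ is any real, traceless, hermitian function satisfying (28) for almost every ${\bf v}$. This set is nonempty. It is convex because ${\cal E}$ is affine in $w$.

To see that the graph is closed, let $r_n\to r$, and extract from the associated $w_n$ a subsequence converging weakly in $L^2$. The two bounds in (28) define closed convex sets, and so survive the limit. The equation $[h,w]=0$ survives because the potentials converge uniformly. Each Fourier coefficient of ${\cal E}$ converges, which gives the remaining conditions and identifies the limit of the images.

At a fixed point, $\Pi_0{\cal E}=\Pi_1{\cal E}=0$. We set $w=0$ on the null set of directions where the kinetic equation or the pointwise bound fails.

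The only components of ${\cal E}$ left are those removed by the gauge condition. They have the form ${\cal E}_0=\kappa$, a constant off-diagonal matrix, and ${\cal E}_i=\partial_i\psi$, with $\psi$ of zero mean. Equation (3) and the identity $[D^\mu,[D^\nu,F_{\nu\mu}]]=0$ imply $[D^\mu,{\cal E}_\mu]=0$. With $b_\mu=A_\mu-\delta_\mu^0\Omega=O(\epsilon)$, this reads

$$i[\Omega+b_0,\kappa]-\nabla^2\psi-i[b_i,\partial_i\psi]=0 .$$

Take its mean value, and then its scalar product with $\psi$. The $\Omega_j$ are distinct, so Poincaré's inequality gives

$$|\kappa|+\|\nabla\psi\|_{L^2}\le C\epsilon\,(|\kappa|+\|\nabla\psi\|_{L^2}).$$

Hence ${\cal E}=0$, and $A$ and $W=w-A_0$ solve (1). The stated regularity follows from $s-8>m+3$.

For each $\delta$ and all sufficiently small $\epsilon$, the two errors in (7) are now $O(\epsilon^2)$ and at most $C_*\sqrt\delta\,\epsilon$, respectively. Given an arbitrary pattern $a$, take $\delta_n\to0$ and patterns $a^{(n)}\to a$ with no vanishing amplitude on $S$. Choose the corresponding thresholds $\epsilon_n$ decreasing to zero, and use the $n$th construction for $\epsilon_{n+1}\le\epsilon<\epsilon_n$. This proves the theorem. $\square$

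Let us now verify that (H1) and (H2) are generic. Fix a lattice $\Gamma_0$ and nonzero vectors ${\bf K}_1,\dots,{\bf K}_{N-1}$ in it. Suppose that the arithmetic means of $K_j,\dots,K_{l-1}$ are different for different pairs $j<l$. This is achieved by choosing each length large enough in turn, and for $SU(3)$ it only requires $K_1\ne K_2$. Set $\Gamma=\lambda\Gamma_0$, and let each $\omega_j$ be either $\omega_L(\lambda K_j)$ or $\omega_T(\lambda K_j)$. *Then (H1) holds for all but countably many $\lambda>0$, and (H2) holds for almost every $\lambda$.*

Indeed, by (6) the longitudinal and transverse branches are given, for $z>1$, by

$$K^2=\sum_{n\ge1}\frac{z^{-2n}}{2n+1},\qquad K^2=\sum_{n\ge1}\frac{n\,z^{-2n}}{2n+1}.$$

Both are analytic, start at $\omega_p$, and have a phase velocity decreasing strictly from $\infty$ to $1$. As $\lambda$ increases, a given charged mode with ${\bf K}\ne0$ is thus first time-like, and may then become space-like once and for all. On each of these intervals, $\Delta_L$ and $\Delta_T$ are analytic in $\lambda$. On the space-like interval they tend to $+\infty$ with $\lambda$. On the time-like one, as $\lambda\to0$,

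$$\Delta_L/K^2\to1-(l-j)^{-2},\qquad\Delta_T\to\omega_p^2\big(1-(l-j)^2\big),$$

and these limits are nonzero for $|l-j|\ge2$. The forbidden zeros are therefore countable. Nontrivial neutral modes have $\Delta_L=K^2+1$ and $\Delta_T=K^2$, so (H1) follows.

Each ratio $\nu/\nu'$ is analytic in $\lambda$. The condition on the means says that its limits at $0$ and $\infty$ differ, so it is not constant. It is then rational or Liouville only on a null set, which gives (H2).

As an example, let $\phi_k({\bf x})=\cos kx^1+\cos kx^2+\cos kx^3$, and let $T^a$ be the Gell-Mann matrices divided by two. For almost every $k$ there are exact $SU(3)$ solutions which, in the non-rotating frame, have ${\bf A}=o(\epsilon)$ and

$$A_0=\epsilon\,\phi_k\,(T^1\cos\omega_1t-T^2\sin\omega_1t)+\epsilon\,\phi_{2k}\,(T^6\cos\omega_2t-T^7\sin\omega_2t)+o(\epsilon),\tag{29}$$

with $\omega_1=\omega_L(k)$ and $\omega_2=\omega_L(2k)$. The first term alone gives $SU(2)$ solutions for all but countably many $k$. For (29), the gauge-invariant density

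$${\rm tr}\,{\bf E}^2=\frac{\epsilon^2}{2}\big(|\nabla\phi_k|^2+|\nabla\phi_{2k}|^2\big)+o(\epsilon^2)$$

has nonzero Fourier coefficients in three independent directions. No gauge transformation can turn this solution into a plane wave.

Moreover, *if no entry $a_{j,j+1}$ of the pattern vanishes identically, the solution lies in no proper subalgebra of $su(N)$ for small $\epsilon$.* To see this, choose a point and a direction ${\bf n}$ for which all the entries $(j,j+1)$ of the linearized field ${\bf n}\cdot{\bf E}^{(1)}$ are nonzero. The $2N-2$ numbers $\pm\omega_j$ are distinct by (H2). By Vandermonde's determinant, the matrices $(i\,{\rm ad}\,\Omega)^n\,{\bf n}\cdot{\bf E}^{(1)}$ with $0\le n<2N-2$ span all hermitian matrices supported next to the diagonal. Hence they generate $su(N)$. They are the limits of the covariant time derivatives of ${\bf n}\cdot{\bf E}/\epsilon$, and generating the algebra is an open condition.

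For $SU(2)$, periodicity and reality place no restriction on the local shape of a wave on a given branch. Let $\Phi_\mu({\bf x})=\int d^2n\;\alpha_\mu({\bf n})e^{ik{\bf n}\cdot{\bf x}}$ be any superposition of such waves, in the gauge used above, with a smooth complex amplitude on the unit sphere. *For $k$ outside a countable set, $\Phi$ can be approximated in $C^m$ on any ball by translates of $A_{12}/\epsilon$, with $A$ an exact solution.*

Indeed, replace $\alpha$ by the real amplitude $\alpha\,e^{-ik{\bf n}\cdot{\bf x}_0}+{\rm c.c.}$ Near ${\bf x}_0$ the first term gives the translate of $\Phi$, while the second tends to zero as $|{\bf x}_0|\to\infty$, by stationary phase. Then, as in Ref. [11], approximate the integral by a sum over rational points of the sphere. This sum is a pattern on a lattice $(k/n){\mathbb Z}^3$. All these lattices satisfy (H1) outside a countable set of $k$, and the theorem applies.

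A remark is needed about boundary conditions. In Ref. [2], $W$ is written as a retarded integral along the particle trajectory, which presupposes that the fields vanish in the remote past. For a permanent wave, the local equations (1) determine $W$ only up to a solution of (3), and we have used this freedom, as is done in Refs. [7]. Its effect on the energy is small. By the spectral theorem, the retarded integral with an adiabatic factor converges in $L^2$ to $W-{\cal P}W$, where ${\cal P}$ is the orthogonal projection onto the solutions of (3). Since $W^{(1)}$ contains only time-like modes, it equals $[h,Y]+O(\epsilon)$ with $\hat Y=\hat W^{(1)}/v\cdot p$. As ${\cal P}[h,Y]=0$, eq. (7) gives $\|{\cal P}W\|_{L^2}=o(\epsilon)$.

In conclusion, the undamped non-abelian excitations of the hot plasma are not confined to uniform oscillations and plane waves. For every $SU(N)$ there are crystalline ones, which involve the whole color algebra and rotate in color space with $N-1$ frequencies, while their gauge-invariant densities stay constant in time. Landau damping is avoided by a rearrangement of the color of the resonant particles, which costs a vanishing fraction of the energy. Unlike the solutions of Refs. [2–4], ours are established only at small amplitude and are not given in closed form. Their stability, and their lifetime once collisions are included, remain open.
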